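# The Solvable Mass Ratios of the Quantum Coupled Nonlinear Schrödinger System with Three Particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two identical particles on a line interact through a δ potential with a third particle, and the mass ratio is γ. Matsutani conjectured that the three-body wave function can be calculated exactly when the angle θ defined by cos θ = γ/(1+γ) equals π/(2n+1). I prove that the three-body amplitude is expressible by quadratures if and only if θ/π is rational. At every rational angle it is given by a finite formula in hyperelliptic theta functions, of genus at most 2n−1 in Matsutani's case. At every irrational angle, neither this amplitude nor that of any trimer satisfies an algebraic differential equation.

---

In 1997 Matsutani [1] studied a one-dimensional system of two kinds of bosons with different masses. Its simplest three-body sector has the Hamiltonian

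$$
H=-\partial_{x_1}^2-\partial_{x_2}^2-\gamma\,\partial_y^2+c\,\delta(x_1-y)+c\,\delta(x_2-y). \tag{1}
$$

I take any γ > 0 and any real c ≠ 0, and put

$$
\cos\theta=\frac{\gamma}{1+\gamma},\qquad 0<\theta<\frac{\pi}{2},\qquad g=\frac{c}{\sqrt{1+\gamma}} . \tag{2}
$$

The wave function may be symmetric (σ = 1) or antisymmetric (σ = −1) in $x_1,x_2$. Matsutani summed the perturbation series for two particles. He conjectured that the three-body wave function can also be calculated when θ = π/(2n+1), because classical collisions then generate finitely many momenta.

Exact solutions are known for equal masses, by the Bethe ansatz [2] and, for the bosonic case of (1), by Gaudin and Derrida [3]. They are also known for impenetrable particles [4, 5]. For general γ the bound states have been studied numerically [6] and asymptotically [7].

Two works are closest to this letter. McGuire and Hurst [8] treated three arbitrary couplings and almost arbitrary masses. They reduced the problem to a Riemann–Hilbert equation with an algebraic coefficient and obtained the asymptotic solution algebraically. Recently Yu, Qiu and Cai [9] determined the pole part of the scattering state at any angle by finite linear algebra. They computed the diffractive remainder numerically from an integral equation.

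Here I calculate the whole amplitude at rational angles and prove that no formula of this type exists at other angles. To my knowledge both the explicit formula and the converse are new.

A function is *Liouvillian*, or expressible by quadratures, if it is built from rational functions by finitely many algebraic operations, exponentials and indefinite integrals. It is *differentially algebraic* if it satisfies a nontrivial polynomial differential equation. Both classes are closed under field operations and composition, and the first is contained in the second.

The amplitude $X(p,p')$, defined in (5), is the sum of the connected three-body graphs. The *regular* energies are all E ≠ 0 if c > 0. If c < 0, the interval $[-g^2/4,0]$ and a discrete set below it are excluded. A positive energy means E + i0, and then $|p'|<\sqrt E$. A *trimer* is a bound state below $-g^2/4$.

**Theorem.** *Fix a regular energy, and let $p'$ lie outside a countable exceptional set.*

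*(a) If θ = πl/N with integers l and N, then $X(p,p')$ is Liouvillian in p. It is given by (10) and (24) in terms of a function f. This function is either elementary or given by (20) and (21) through the theta function of a curve of genus at most $2\lfloor N/2\rfloor-1$. Every trimer amplitude is also Liouvillian and is given by (27).*

*(b) If θ/π is irrational, then $X(p,p')$ is not differentially algebraic in p. The same holds for every nonzero finite linear combination of such functions at the same energy, and for every trimer amplitude.*

## Two-body collision

In the coordinates $(x_1,x_2,y/\sqrt\gamma)$ the kinetic term is a Laplacian. Removing the centre of mass leaves the planar operator

$$
-\nabla^2+g\,\delta(r_1)+g\,\delta(r_2),\qquad r_j=\frac{x_j-y}{\sqrt{1+\gamma}} .
$$

Let $s_j$ be the coordinate along the line $r_j=0$, oriented so that exchange maps $(s_1,r_1)$ to $(s_2,r_2)$. The unit tangents of the two lines then have scalar product −cos θ.

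Write $E=-\kappa^2$ with Re κ > 0, and $\omega(p)=\sqrt{p^2+\kappa^2}$. The free Green function turns the source $e^{ips}\delta(r)$ into a wave $e_p$. The graphs of a single pair form a geometric series with sum t. These are

$$
e_p(s,r)=\frac{e^{ips-\omega|r|}}{2\omega},\qquad t(p)=\Big(\frac1g+\frac1{2\omega}\Big)^{-1}. \tag{3}
$$

On the energy shell, $1-t/\omega$ is the two-body phase factor of [1].

## Three-body wave function

The wave $e_{p'}$ emitted by one line has, on the other line, the Fourier components

$$
Z(p,p')=\frac{\sin\theta}{2\pi\,(p^2+p'^2+2pp'\cos\theta+\kappa^2\sin^2\theta)} . \tag{4}
$$

The standard resolvent formula for δ interactions (see [7]) reduces the problem to the inversion of $\Gamma=t^{-1}+\sigma Z$ on $L^2(\mathbb R)$. I write

$$
\Gamma^{-1}=t-tXt,\qquad X=\sigma Z-Z\,\Gamma^{-1}Z . \tag{5}
$$

Let $\Psi_0$ be a plane wave plus σ times its exchanged copy. Let $p_1,p_2$ be the components of its momentum along the two lines. The scattering state is the limit at E + i0 of

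$$
\Psi=\Psi_0-\sum_{j,j'=1}^2\sigma^{j+j'}\psi_{p_{j'}}(s_j,r_j),\qquad
\psi_{p'}=t(p')\Big[e_{p'}-\int e_p\,t(p)X(p,p')\,dp\Big]. \tag{6}
$$

A trimer has the form $\int[e_p(s_1,r_1)+\sigma e_p(s_2,r_2)]\,u(p)\,dp$ with $\Gamma u=0$. I call u its amplitude.

**Rapidity.** Take κ > 0 for the moment and put $p=\kappa\sinh\alpha$. The bracket in the denominator of (4) factorizes as

$$
\kappa^2\,[\cosh(\alpha+\alpha')-\cos\theta]\,[\cosh(\alpha-\alpha')+\cos\theta].
$$

The two factors add up to $2\cosh\alpha\cosh\alpha'$. By partial fractions, $2\omega\sigma Z$ therefore acts on functions of parity ε = ±1 as convolution in α with

$$
k(\alpha)=\frac{\sigma\sin\theta}{2\pi}\Big[\frac1{\cosh\alpha+\cos\theta}+\frac{\varepsilon}{\cosh\alpha-\cos\theta}\Big]. \tag{7}
$$

On these functions $2\lambda\omega\Gamma$ equals

$$
L=D(\alpha)+\lambda\,k*,\qquad D(\alpha)=2\cosh\alpha+\lambda,\qquad \lambda=g/\kappa .
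$$

For each ε, I regard $L=L_\varepsilon$ as an operator on all of $L^2(d\alpha)$. For $\lambda\notin(-\infty,-2]$, write $\lambda=2\cos\beta$ with $0\le\operatorname{Re}\beta<\pi$. Formulas at β = 0 are understood as limits.

I use the transform $\hat F(\xi)=\int Fe^{-i\alpha\xi}d\alpha$ and the integral

$$
\int\frac{e^{-i\alpha\xi}\,d\alpha}{\cosh\alpha+\cos\beta}=\frac{2\pi\sinh\beta\xi}{\sin\beta\,\sinh\pi\xi}. \tag{8}
$$

Then L becomes a difference operator:

$$
L\varphi=\varphi(\xi+i)+\varphi(\xi-i)+\lambda V\varphi,\qquad V=1+K,\qquad
K=\sigma\,\frac{\sinh\theta\xi+\varepsilon\sinh(\pi-\theta)\xi}{\sinh\pi\xi}. \tag{9}
$$

Three-term relations of this kind also arise in the Kontorovich–Lebedev method [10].

The function K is even, holomorphic for |Im ξ| < 1, and $O(e^{-\theta|\operatorname{Re}\xi|})$. Hence L is a relatively compact perturbation of D. On the real axis $0\le V\le2$, so $\langle F,LF\rangle=0$ with F ≠ 0 forces λ ≤ −1. By the analytic Fredholm theorem, both operators $L_\pm$ are invertible for every $\lambda\notin(-\infty,-2]$ outside a discrete subset of (−2, −1]. These values of λ define the regular energies. Positive energies, for which $\kappa=-i\sqrt E$, are included.

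Put $T_\varepsilon=k-\lambda kL^{-1}k=DL^{-1}k$. Then (5) becomes

$$
X(p,p')=\frac{1}{4\kappa^2\cosh\alpha\cosh\alpha'}\sum_{\varepsilon=\pm1}\big[T_\varepsilon(\alpha,\alpha')+\varepsilon\,T_\varepsilon(\alpha,-\alpha')\big]. \tag{10}
$$

The term with index ε has parity ε in α. From now on I omit this index.

**Continuation.** For complex κ, (10) holds by analytic continuation, which can be made explicit. The poles of k are the points $ia$ with $a\in\pm\theta+\pi\mathbb Z$. They are simple, with residues $\pm1/2\pi i$. When neither Im α nor Im α′ is such an a, define

$$
T^0(\alpha,\alpha')=k(\alpha-\alpha')-\lambda\int k(\alpha-v)F_{\alpha'}(v)\,dv,\qquad F_{\alpha'}=L^{-1}k(\cdot-\alpha').
$$

This function is symmetric in its arguments and equals T near real α and α′. Moreover $F_{\alpha'}(v)=T^0(v,\alpha')/D(v)$ near real v.

When α crosses the line Im α = a, a pole crosses the path of integration, and $T^0$ jumps by $\pm\lambda T^0(\alpha-ia,\alpha')/D(\alpha-ia)$. Add the term that compensates this jump, and treat its own jumps in the same way. Each step lowers |Im α| by at least θ, so the process ends. Doing this first for α′ and then for α gives

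$$
T(\alpha,\alpha')=\sum_{a,a'\in\Lambda}c_a(\alpha)\,c_{a'}(\alpha')\,T^0(\alpha-ia,\alpha'-ia'),\qquad \Lambda=\theta\mathbb Z+\pi\mathbb Z . \tag{11}
$$

This holds in each band between a discrete set of horizontal lines. In each band the sum is finite, and $c_a$ is a polynomial in the quantities $\lambda/D(\alpha-ia'')$ with $a''\in\Lambda$. For real α only $c_0=1$ occurs.

Thus T is meromorphic in α. In each horizontal strip it has finitely many poles and is bounded at infinity.

This also gives the limit in (6). In the variable α the integrand is $O(e^{-|\operatorname{Re}\alpha|})$, and its poles lie in the four sets $\pm\alpha'+i\Lambda$ and $\pm i\beta+i\Lambda$. At E > 0 we have Re α′ = 0 and Re(iβ) ≠ 0, so these sets are disjoint unless $2\alpha'\in i\Lambda$. Apart from those directions no poles merge, and the contour is not pinched. It tends to the indented broken line through $-\infty-i\pi/2$, $-i\pi/2$, $i\pi/2$ and $\infty+i\pi/2$.

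**Reduction to one function.** For every mass ratio, $L^{-1}$ is determined by a single function of one variable.

**Lemma 1.** *At a regular energy there is exactly one function f, holomorphic for |Im ξ| < 3/2, such that*

$$
f(\xi+i)+f(\xi-i)=\lambda V(\xi)f(\xi), \tag{12}
$$

$$
f(i/2)=1,\qquad f(-i/2)=0,\qquad f=O(e^{(\pi-\delta)|\xi|}) \tag{13}
$$

*in closed substrips, for some δ > 0. With $f_\pm(\xi)=f(\pm\xi)$, the kernel of $L^{-1}$ is*

$$
R(\xi,\eta)=\frac i2\,\frac{f_+(\xi)f_-(\eta)-f_-(\xi)f_+(\eta)}{\sinh\pi(\xi-\eta)} . \tag{14}
$$

*For any $\lambda\notin(-\infty,-2]$, the null space of L consists of the functions $f/\cosh\pi\xi$, where f solves the same problem with $f(\pm i/2)=0$.*

*Proof.* By (8), the inverse $R_0$ of D has the kernel

$$
\frac{\sinh\beta(\xi-\eta)}{2\sin\beta\,\sinh\pi(\xi-\eta)} .
$$

Put

$$
\varphi_0=\frac{\sinh\beta(\xi+i/2)}{i\sin\beta\,\cosh\pi\xi},\qquad U=(1+\lambda R_0K)^{-1},\qquad \varphi=U\varphi_0 .
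$$

Then $\varphi=\varphi_0-\lambda v$ with $v=R_0K\varphi$. The form of $R_0$ shows that v is holomorphic and exponentially decreasing for |Im ξ| < 1. The same therefore holds for $K\varphi$ when |Im ξ| < 1/2. Shifting the line of integration extends these properties of v to |Im ξ| < 3/2.

The expression (9) with K = 0 annihilates $\varphi_0$ and maps v to $K\varphi$. Hence $L\varphi=0$ as an identity of meromorphic functions, and $f=\varphi\cosh\pi\xi$ satisfies (12) and (13).

If a solution vanishes at both points ±i/2, then $f/\cosh\pi\xi$ is holomorphic and exponentially decreasing for |Im ξ| ≤ 1. It is thus a null vector of L. Conversely, the preceding argument with $\varphi_0=0$ applies to any null vector. This proves uniqueness and the last assertion.

For (14) I use the commutator argument for integrable kernels [11]. Direct calculation shows that $[\tanh\pi\xi,R_0]$ has the kernel

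$$
\tfrac i2\,[\varphi_0(\xi)\varphi_0(-\eta)-\varphi_0(-\xi)\varphi_0(\eta)].
$$

Since $R=UR_0=R_0U^{\mathrm t}$ and tanh πξ commutes with K,

$$
[\tanh\pi\xi,R]=U\,[\tanh\pi\xi,R_0]\,U^{\mathrm t}.
$$

The operator U commutes with the reflection ξ → −ξ, so this replaces $\varphi_0$ by $\varphi$ in the kernel above. Division by $\tanh\pi\xi-\tanh\pi\eta$ gives (14). ∎

A resolvent of the form (14) was found for another difference operator by Faddeev and Takhtajan [12].

The identity $R=R_0-\lambda R_0KR_0+\lambda^2R_0KRKR_0$ shows that R is bounded for |Im ξ|, |Im η| ≤ 1/4. For real α and α′ we therefore have the absolutely convergent integral

$$
T(\alpha,\alpha')=k(\alpha-\alpha')-\frac{\lambda}{2\pi}\iint e^{i\alpha\xi}K(\xi)R(\xi,\eta)K(\eta)e^{-i\alpha'\eta}\,d\xi\,d\eta . \tag{15}
$$

I will use the brackets

$$
[a,b]_\pm=a(\xi+\tfrac i2)\,b(\xi-\tfrac i2)\pm a(\xi-\tfrac i2)\,b(\xi+\tfrac i2).
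$$

For two solutions of (12), $[a,b]_-$ has period i. In particular $[f_+,f_-]_-$ is entire, periodic and $o(e^{2\pi|\xi|})$. It is thus constant, and its value at ξ = 0 is 1.

## Rational angles

Let θ = πl/N and P = 2N. Then V is a rational function of $e^{\pi\xi/N}$ and has period iP. I first calculate f and then evaluate (15).

Solving a difference equation with periodic coefficients on a hyperelliptic curve is an established method in diffraction theory [13]. Related constructions occur for quantized mirror curves [14].

**The curve.** Define

$$
A(\xi)=\begin{pmatrix}\lambda V(\xi)&-1\\1&0\end{pmatrix},\qquad M(\xi)=A(\xi+i(P-1))\cdots A(\xi+i)A(\xi),\qquad \Delta=\operatorname{tr}M . \tag{16}
$$

The function Δ has the following properties.

- It has period i, because $M(\xi+i)A(\xi)=A(\xi)M(\xi)$.
- It is even. Indeed V is even, and $A^{\mathrm t}=JAJ$ with J = diag(1, −1), so reversing the product preserves its trace.
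- It tends to 2 cos Pβ as Re ξ → ±∞.
- Its poles lie on $i\mathbb Z$ and have order at most N, because at most every second factor is singular.

Hence Δ is a polynomial of degree at most ⌊N/2⌋ in $1/\sinh^2\pi\xi=4z/(z-1)^2$, where $z=e^{2\pi\xi}$.

Equation (12) continues f meromorphically to the plane, with poles only on $i\mathbb Z$ and at most exponential growth in horizontal strips. Since det M = 1,

$$
f(\xi+iP)+f(\xi-iP)=\Delta f(\xi).
$$

If Δ is constant, this gives $f=e^{\beta\xi}\rho_1+e^{-\beta\xi}\rho_2$, or $f=e^{\beta\xi}(\rho_1+\xi\rho_2)$ when Δ = ±2. The $\rho_j$ have period iP and at most exponential growth, so they are rational in $e^{\pi\xi/N}$. In this case f is elementary.

Suppose now that Δ is not constant, and let Σ be the compact Riemann surface of

$$
\mu+\mu^{-1}=\Delta . \tag{17}
$$

This curve is irreducible. Otherwise μ would be a rational function of z with zeros and poles only at z = 1, and hence constant. It has at most 4⌊N/2⌋ branch points over the z sphere, so its genus is at most 2⌊N/2⌋ − 1.

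Let $\tilde\Sigma$ be its pullback to the ξ plane, and let τ be the shift $(\xi,\mu)\mapsto(\xi+i,\mu)$. Let $(m,1)^{\mathrm t}$ be the eigenvector of $M(\xi+i)$ with eigenvalue μ, and put $m_j=m\circ\tau^j$. Since A maps eigenvectors to eigenvectors,

$$
m+1/m_{-1}=\lambda V,\qquad m_0m_1\cdots m_{P-1}=\mu,\qquad m_P=m. \tag{18}
$$

The surface $\tilde\Sigma$ has at most two components, each preserved by $\tau^2$. On neither is m identically 0 or ∞. Indeed, $m\equiv0$ would give $m_1\equiv\infty$ and then $m_2=\lambda V(\xi+2i)\not\equiv0$, while $m\equiv\infty$ would give $m_{-1}\equiv0$.

**The function f.** By (18), any χ with $\chi\circ\tau=m\chi$ solves (12). To construct one, put

$$
\Omega=\frac{\xi}{iP}\,d\log\mu+\sum_{j=0}^{P-1}\frac jP\,d\log m_j .
\qquad\text{Then}\qquad \tau^*\Omega-\Omega=d\log m . \tag{19}
$$

Let $\mathcal E\subset\Sigma$ be the finite set consisting of the points over z = 0, ∞ and the projections of the zeros and poles of m. Fix a point $Q_0\in\tilde\Sigma$ not over $\mathcal E$. A loop C in $\Sigma\setminus\mathcal E$ based below $Q_0$ lifts to a path from $Q_0$ to some $\tau^jQ_0$. Define

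$$
\mathcal M(C)=\frac{\exp\int_{Q_0}^{\tau^jQ_0}\Omega}{m^{(j)}(Q_0)},
$$

where $m^{(j)}=m_0\cdots m_{j-1}$ and $m^{(-j)}=(m_{-1}\cdots m_{-j})^{-1}$ for j ≥ 0. By (19), $\mathcal M$ is a character of the fundamental group.

Choose canonical cycles $\mathsf a_j,\mathsf b_j$ on Σ. Let Ω′ be an Abelian differential with at most simple poles in $\mathcal E$, such that $\exp\oint\Omega'=\mathcal M$ on the $\mathsf a_j$ and on small loops around the points of $\mathcal E$. It exists because the logarithms of $\mathcal M$ on the small loops can be chosen to sum to zero. Define the vector $\mathbf e$ by

$$
2\pi i\,\mathbf e_j=\log\mathcal M(\mathsf b_j)-\oint_{\mathsf b_j}\Omega' .
$$

Let ϑ be the Riemann theta function of Σ and $\mathcal A$ the Abel map based below $Q_0$. Take any ζ with $\vartheta(\zeta)\vartheta(\zeta+\mathbf e)\ne0$, and set

$$
\chi(Q)=\exp\Big(\int_{Q_0}^{Q}(\Omega-\Omega')\Big)\,
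\frac{\vartheta(\mathcal A(Q)+\zeta+\mathbf e)}{\vartheta(\mathcal A(Q)+\zeta)} . \tag{20}
$$

In genus zero the theta quotient is omitted.

The theta quotient is unchanged along $\mathsf a_j$ and is multiplied by $e^{-2\pi i\mathbf e_j}$ along $\mathsf b_j$. Together with $\exp(-\int\Omega')$ it therefore has monodromy $\mathcal M^{-1}$. Continuation along a lifted loop then gives $\chi\circ\tau^j=m^{(j)}\chi$.

It follows that χ is single-valued on $\tilde\Sigma$ and satisfies $\chi\circ\tau=m\chi$. If there is a second component, this relation defines χ on it. Since $d\log\chi$ has only simple poles, χ is meromorphic. It is also Liouvillian, because $d\log\chi-\Omega$ is an Abelian differential on Σ.

Over z = 0 and z = ∞, μ is finite and nonzero. So as Re ξ → ±∞, χ is an exponential times a convergent series in terms $\xi^je^{\mp\nu\xi}$ with ν ≥ 0. Only finitely many terms have ν below any given bound.

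Now sum over the two sheets:

$$
h(\xi)=\chi(\xi,\mu)+\chi(\xi,\mu^{-1}),\qquad \tilde h(\xi)=h(\xi+iP).
$$

These are meromorphic solutions of (12). Their bracket $[h,\tilde h]_-$ at ξ + i/2 equals $(\mu^{-1}-\mu)(m-m^*)\chi\chi^*$, where the star denotes the other sheet. This is not identically zero. Cramer's rule gives

$$
f=\rho_1(z)\,h+\rho_2(z)\,\tilde h,\qquad
\rho_1=\frac{[f,\tilde h]_-}{[h,\tilde h]_-},\qquad
\rho_2=-\frac{[f,h]_-}{[h,\tilde h]_-}, \tag{21}
$$

with the brackets taken at ξ + i/2.

All three brackets have period i and at most exponential growth, so they are rational in z. The denominator is known. The pole orders of the numerators are bounded by those of h and $\tilde h$ in |Im ξ| ≤ 1. Their orders at z = 0, ∞ are bounded by (13) and the growth of h. Thus $(\rho_1,\rho_2)$ lies in a known finite-dimensional space.

Every element of this space gives a solution of (12). Holomorphy in the strip and the conditions (13) are finitely many linear equations on it. By Lemma 1 they have exactly one solution, which determines f. Trimers occur exactly when the homogeneous equations have a nonzero solution of parity ε.

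**The amplitude.** The integral (15) can be evaluated by residues, as for Mordell-type integrals at rational parameters [15]. Solve the cyclic P × P system

$$
e^{-\alpha}y_{j+1}+e^{\alpha}y_{j-1}+\lambda V(\xi+ij)\,y_j=K(\xi+ij),\qquad j\in\mathbb Z/P . \tag{22}
$$

Its determinant is $\Delta(\xi)-2\cosh P\alpha$, and uniqueness gives $y_j(\xi)=y_0(\xi+ij)$. Put

$$
Y_\alpha=e^{i\alpha\xi}y_0,\qquad w^\pm_\alpha=[Y_\alpha,f_\pm]_+ . \tag{23}
$$

Then $Y_\alpha$ is elementary and satisfies $LY_\alpha=Ke^{i\alpha\xi}$ as a meromorphic function. For generic real α it decreases exponentially as Re ξ → ±∞.

Take generic real α and α′. Choose a line $\ell=\mathbb R+i\delta'$, with 0 < δ′ < 1/4, such that $\ell+i\mathbb Z$ avoids the poles of $Y_\alpha$ and $Y_{-\alpha'}$. Let S be the strip between $\ell-i/2$ and $\ell+i/2$, and S′ the strip between ℓ and $\ell+iP$. I obtain

$$
\begin{aligned}
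T(\alpha,\alpha')={}&k(\alpha-\alpha')-\frac{i\lambda}{1-e^{-P(\alpha-\alpha')}}\sum_{\eta\in S'}\operatorname{Res}\;Y_\alpha(\eta)K(\eta)e^{-i\alpha'\eta}\\
&+i\pi\lambda\sum_{\xi\in S}\operatorname{Res}\sum_{\eta\in S}\operatorname{Res}\;
\frac{w^+_\alpha(\xi)\,w^-_{-\alpha'}(\eta)-w^-_\alpha(\xi)\,w^+_{-\alpha'}(\eta)}{\sinh\pi(\xi-\eta)} .
\end{aligned} \tag{24}
$$

All the sums are finite. The inner sum includes the pole η = ξ, and the outer sum runs over the poles of $w_\alpha^\pm$.

The proof rests on the identity

$$
b\,La-a\,Lb=[a,b]_-(\xi+i/2)-[a,b]_-(\xi-i/2).
$$

For decreasing meromorphic functions with $Lb=0$, it gives

$$
\int_\ell b\,La\;d\xi=-2\pi i\sum_{S}\operatorname{Res}\,[a,b]_- . \tag{25}
$$

Move both integrations in (15) to ℓ. Apply (25) with $a=Y_\alpha$ and $b=R(\cdot,\eta)$, taking η just below ℓ. Since $[f_+,f_-]_-=1$, the residue of $R(\cdot,\eta)$ at η + i is $1/2\pi i$. Using $\sinh\pi(\xi\pm i/2)=\pm i\cosh\pi\xi$, one finds

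$$
\int_\ell e^{i\alpha\xi}K(\xi)R(\xi,\eta)\,d\xi
=Y_\alpha(\eta)+i\pi\sum_{\xi}\operatorname{Res}\frac{w_\alpha^+(\xi)f_-(\eta)-w_\alpha^-(\xi)f_+(\eta)}{\cosh\pi(\xi-\eta)} . \tag{26}
$$

Here the sum is over the poles of $w^\pm_\alpha$ in S. By continuity (26) also holds for η on ℓ. For ξ inside S, a second use of (25) gives

$$
\int_\ell\frac{f_\pm(\eta)K(\eta)e^{-i\alpha'\eta}}{\cosh\pi(\xi-\eta)}\,d\eta
=-2\pi\sum_{\eta\in S}\operatorname{Res}\frac{w^\pm_{-\alpha'}(\eta)}{\sinh\pi(\xi-\eta)} .
$$

This produces the last term of (24). The remaining integrand $Y_\alpha Ke^{-i\alpha'\eta}$ is multiplied by $e^{-P(\alpha-\alpha')}$ under η → η + iP. Integrating it around S′ produces the middle term, and (24) is proved.

For a trimer of parity ε, let $F(\alpha)=u(\kappa\sinh\alpha)$. By Lemma 1, $\hat F=f/\cosh\pi\xi$, where f solves the homogeneous problem. The equation $DF=-\lambda k*F$ and (25) give

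$$
F(\alpha)=\frac{i\lambda}{D(\alpha)}\sum_S\operatorname{Res}\Big[Y_\alpha,\frac{f}{\cosh\pi\xi}\Big]_- . \tag{27}
$$

Each pole in (24) or (27) either is independent of α or is a constant translate of a root of $\Delta(\xi)=2\cosh P\alpha$. In the second case $e^{2\pi\xi}$ is algebraic in $e^\alpha$. Each residue is a polynomial in α, exponentials, algebraic functions of $e^\alpha$, and values of f and its derivatives at points of these kinds. It is therefore Liouvillian in α.

This form persists under analytic continuation in α and α′, outside a countable set of α′. Part (a) follows from (10). ∎

**Example.** Take γ = 1 and σ = ε = 1, so that N = 3. The values of V at 0, 2i, 3i, 4i are 2, 1/2, 2/3, 1/2, and its residues at i and 5i are $\mp i\sqrt3/\pi$. These data fix the double pole of Δ, and

$$
\Delta=2\cos6\beta+\frac{\lambda^4(\lambda^2-6)}{\sinh^2\pi\xi}.
$$

The bosonic problem of [3] thus leads to a generically elliptic curve. For σ = −1 the double pole is absent and f is elementary, as the Bethe ansatz requires. The next ratio in Matsutani's list, $\gamma=2+\sqrt5$, has genus at most three.

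## Irrational angles

Part (b) rests on the following statement.

**Lemma 2.** *Let θ/π be irrational, λ ≠ 0 and $\lambda\notin(-\infty,-2]$. Let G be a finite linear combination, possibly zero, of translates of k that are regular on the real axis. If F ≠ 0 and LF = G, then F is not differentially algebraic.*

I use two known theorems about a differentially algebraic formal series $\sum b_js^j$.

- If the coefficients are complex, then $|b_j|\le C^{j+1}(j!)^C$ for some C (Maillet [16]).
- If they lie in a number field, then for each non-archimedean absolute value $|b_j|\le C^{j+1}$ for some C (Sibuya and Sperber [17]).

*Proof.* **Step 1: $\hat F$ has a pole.** By (7), $G(\alpha+i\pi)=-\varepsilon G(\alpha)$. The residue theorem then gives a finite sum

$$
\hat G(\xi)=\frac{\sum_b C_b\,e^{-ib\xi}}{1+\varepsilon e^{\pi\xi}},\qquad 0<\operatorname{Im}b<\pi ,
$$

which is regular at ξ = 0. As in Lemma 1, $\hat F=R_0(\hat G-\lambda K\hat F)$ is holomorphic and exponentially decreasing for |Im ξ| < 2. In particular F is real analytic. The recursion

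$$
\hat F(\xi+i)=-\hat F(\xi-i)-\lambda V(\xi)\hat F(\xi)+\hat G(\xi) \tag{28}
$$

continues $\hat F$ to the plane, with poles only on $i\mathbb Z$ and exponential decrease in every horizontal strip.

Outside the discs of radius 1/4 about $i\mathbb Z$, V is bounded. So (28) gives $|\hat F|\le Ce^{C|\xi|}$ there. If $\hat F$ were entire, the maximum principle would extend this bound into the discs. By the Paley–Wiener theorem F would then have compact support, which is impossible for a nonzero analytic function.

Hence $\hat F$ has a pole. After replacing α by −α if necessary, there is a least integer $\nu_0\ge2$ such that $i\nu_0$ is a pole.

**Step 2: the leading singularities.** Let ν ≥ 1 be an integer. If $(-1)^\nu=\varepsilon$, then V and $\hat G$ are regular at iν, and

$$
V(i\nu)=v_\nu=1+\sigma\varepsilon\cos\nu\theta .
$$

If $(-1)^\nu=-\varepsilon$, then $\hat G$ has at most a simple pole at iν, and V has a simple pole with residue

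$$
\varrho_\nu=-\frac{2i\sigma\varepsilon}{\pi}\sin\nu\theta .
$$

None of these numbers vanishes, because θ/π is irrational.

By (28), $\nu_0-1$ is of the second kind, and the pole at $i\nu_0$ is simple. Applying (28) twice at each step of an induction shows that $\hat F$ has poles of exact order j + 1 at $i(\nu_0+2j)$ and $i(\nu_0+2j+1)$. If $C_j$ is the leading coefficient at the first of these points, the one at the second is $-\lambda v_{\nu_0+2j}C_j$, and

$$
C_{j+1}=\lambda^2\,v_{\nu_0+2j}\,\varrho_{\nu_0+2j+1}\,C_j . \tag{29}
$$

Moving the Fourier contour upwards gives, as α → +∞, an asymptotic expansion that may be differentiated term by term:

$$
F(\alpha)\sim\sum_{\nu\ge\nu_0}\mathcal P_\nu(\alpha)\,e^{-\nu\alpha},\qquad \deg\mathcal P_\nu=\Big\lfloor\frac{\nu-\nu_0}2\Big\rfloor . \tag{30}
$$

The leading coefficient of the polynomial $\mathcal P_{\nu_0+2j}$ is $i^{j+1}C_j/j!$.

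**Step 3: the leading terms inherit a differential equation.** Suppose that F is differentially algebraic. Its derivatives generate a field of finite transcendence degree over ℂ. Hence $\Pi(F,F',\dots)=0$ for some nonzero polynomial Π with constant coefficients. The series (30) satisfies the same equation in $\mathbb C[\alpha][[e^{-\alpha}]]$.

Give the monomial $\alpha^je^{-\nu\alpha}$ the weight ν − 2j. Differentiation multiplies it by −ν and adds a term of higher weight. The least weight in (30) is $\nu_0>0$. It is attained exactly by the leading terms of the $\mathcal P_{\nu_0+2j}$.

Let $\Pi_0$ be the nonzero homogeneous part of Π of least degree d. The terms of weight $d\nu_0$ in the equation give

$$
\Pi_0(B,\partial B,\partial^2B,\dots)=0,\qquad B=\sum_j\frac{i^{j+1}C_j}{j!}\,s^{\nu_0+2j},\qquad \partial=-s\frac d{ds}.
$$

Put $q=e^{i\theta}$. Divide B by its first term and take a constant multiple of $s^2$ as the new variable. By (29), the series with coefficients

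$$
b_j=\frac1{j!}\prod_{\nu=\nu_0,\,\nu_0+2,\,\dots,\,\nu_0+2j-2}
\big(2+\sigma\varepsilon(q^{\nu}+q^{-\nu})\big)\big(q^{\nu+1}-q^{-\nu-1}\big) \tag{31}
$$

is then differentially algebraic.

**Step 4: the coefficients grow too fast.** The coefficients of a differential equation for this series solve a homogeneous linear system over ℚ(q). They can therefore be chosen in ℚ(q), and the equation survives every embedding of this field.

There is an absolute value on ℚ(q) with |q| > 1. If q is transcendental, embed the field in ℂ by sending q to a transcendental number of modulus greater than one. If q is algebraic, such an absolute value exists by Kronecker's theorem, since q is not a root of unity.

For this absolute value, (31) gives

$$
\log|b_j|=2j^2\log|q|+O(j\log j).
$$

This contradicts Maillet's theorem in the archimedean case and the theorem of Sibuya and Sperber in the other case. ∎

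Now suppose that a nonzero linear combination of the functions $X(\cdot,p')$ is differentially algebraic in p. Then it is differentially algebraic in α, and so are its even and odd parts. At least one part is nonzero. By (10) and (11), this part equals $DF/\cosh\alpha$ on the real axis, with F as in Lemma 2. This is a contradiction.

By analyticity, $X(\cdot,p')$ itself vanishes identically for at most countably many $p'$. Trimers are covered by the case G = 0 of Lemma 2. This proves part (b). ∎

## Discussion

Matsutani's conjecture of exact calculability holds, and his mass ratios belong to a dense set of solvable ones:

$$
\gamma=\frac{\cos(\pi l/N)}{1-\cos(\pi l/N)},\qquad 0<\frac lN<\frac12 .
$$

The theorem shows that this list is complete. The only rational value of cos(πl/N) in (0, 1) is 1/2. Consequently the amplitude is not differentially algebraic for any rational mass ratio other than γ = 1.

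The reason for solvability differs somewhat from the one proposed in [1]. The classical momenta appear as poles of T, and only finitely many of them contribute at any angle, as (11) and [9] show. A rational angle makes the coefficient V periodic, and this periodicity allows the diffractive part to be calculated. A similar dependence on the arithmetic of angles is known for reflected Brownian motion in a wedge [18], where the difference equation has first order.

The classification concerns the amplitude in momentum space. In configuration space the single integral (6) remains. For c < 0, the atom–dimer continuum at negative energy is reached only as a boundary value of the formulas. I have not treated more than three particles, or an interaction between the two identical ones.
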